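\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\calA}{\mathcal{A}}

\title{Big Ramsey spectra of countable metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-th big Ramsey degree of a topological space $X$ is the least $t$ such that every
finite coloring of the $n$-element subsets of $X$ takes at most $t$ colors on some subspace
homeomorphic to $X$. We determine all these degrees for every countable metrizable space.
They are all finite if and only if the space has finite Cantor--Bendixson rank, and then they
count increasing forests of an explicit kind. Otherwise only the first degree is finite, and
we compute it. We also find the degree of $\omega^k+1$ inside the rationals in every dimension,
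and characterize the analytic spaces that have finite degrees for Borel colorings.
\end{abstract}

\section{Introduction}

Ramsey's theorem says that a finite coloring of the $n$-element subsets of the countably
infinite discrete space is constant on a copy of that space. For the space of rationals the
corresponding statement fails in the strongest possible way.

\begin{THM}[Baumgartner \cite{Ba}]
There is a coloring $[\QQ]^2\to\omega$ which takes every value on every subspace
homeomorphic to $\QQ$.
\end{THM}

Between these extremes lie the spaces for which the number of colors can be reduced to a
fixed bound. A \emph{copy} of $X$ in $Y$ is a subspace of $Y$ homeomorphic to $X$. Let
$T(n,X,Y)$ be the least $t$ such that every finite coloring of $[Y]^n$ takes at most $t$
values on the $n$-element subsets of some copy of $X$, and let it be $\infty$ if there is no
such $t$. We call $T(n,X)=T(n,X,X)$ the $n$-th \emph{big Ramsey degree} of $X$, and the
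sequence of these degrees its \emph{spectrum}. We write $T_B(n,X)$ when only Borel colorings
are allowed. The classical example with finite degrees is the Cantor space.

\begin{THM}[Blass \cite{Bl}]\label{blass}
$T_B(n,2^\omega)=(n-1)!$ for all $n\ge1$.
\end{THM}

For countable spaces, earlier work concentrates on particular ordinals. Baumgartner \cite{Ba}
showed that $T(2,\omega+1,\QQ)=2$, and his coloring takes at least $2k$ values on every copy
of $\omega^k+1$; see also \cite{To,RT}. Pi\~na \cite{Pi} studied copies of $\omega^2+1$
inside countable ordinals, and the first degrees of this space, such as
$T(2,\omega^2+1)=11$, are due to her. Colorings of points of ordinals were treated by
Baumgartner and Weiss (see \cite{Ba}) and by Hilton \cite{Hi}.

For linear orders there is a complete characterization: a countable scattered chain has
finite big Ramsey degrees exactly when its Hausdorff rank is finite \cite{MS,Ma,DMN}. Exact
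values for ordinals are given in \cite{BGHR}. These results concern order embeddings, which
need not preserve limits, so they do not give topological copies. To our knowledge no
general result was available for spaces. We prove the following. The combinatorial notions
in the statement are defined in Sections~\ref{prelim} and~\ref{infinite}.

\begin{THM}\label{main}
Let $X$ be a countable metrizable space.

$(a)$ If $X$ has finite rank, then for every $n\ge1$ the degree $T(n,X)$ is the number of
$n$-diagrams over a reduced scheme for $X$. In particular, it is finite.

$(b)$ If $X$ does not have finite rank, then $T(n,X)=\infty$ for all $n\ge2$, while
$T(1,X)$ is finite. It equals $1$ if $X$ is not scattered. If $X$ has rank $\lambda+m$, with
$\lambda$ a nonzero limit ordinal and $m<\omega$, it equals the least weight of a
$\lambda$-scheme for $X$.
\end{THM}

For $n=2$ the infinite degree in $(b)$ already follows from Baumgartner's coloring. The main
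contribution is the finiteness and exact value of all the finite degrees. We also compute
$T(n,\omega^k+1,\QQ)$ for all $n$ and $k$.

Our upper bound in $(a)$ uses a device from \cite{Ma}: code the structure by a tree of finite
height, sort finite subsets into finitely many shapes, and restrict all branchings to one
infinite set supplied by Ramsey's theorem. The lower bound needs a rigidity theorem for
topological self-embeddings (Lemma~\ref{rigid}). The decomposition into neighborhoods of
points of top rank is in the spirit of Gillam's study of embeddability \cite{Gi}, and the
representation of $\QQ$ by finite sets follows \cite{To}.

Section~\ref{prelim} fixes notation. Section~\ref{rationals} treats $\omega^k+1$ inside $\QQ$.
Sections~\ref{finite} and~\ref{infinite} prove the two parts of Theorem~\ref{main}.
Section~\ref{analytic} extends the characterization to analytic spaces.

\section{Preliminaries}\label{prelim}

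Until Section~\ref{analytic}, all spaces are countable and metrizable, and ordinals carry the
order topology. We write $X\equiv Y$ if each of $X,Y$ embeds into the other. Pulling colorings
back along embeddings shows that $X\equiv Y$ implies $T(n,X)=T(n,Y)$, and likewise for $T_B$.

Let $X^{(\alpha)}$ be the $\alpha$-th Cantor--Bendixson derivative. The \emph{rank} $\rk X$ is
the least $\alpha$ with $X^{(\alpha)}=\varnothing$, and is $\infty$ if $X$ is not scattered. A
point has rank $\alpha$ if it lies in $X^{(\alpha)}\setminus X^{(\alpha+1)}$. By Sierpi\'nski's
theorem, every space embeds into $\QQ$, and every nonempty space without isolated points is
homeomorphic to $\QQ$. Since our spaces are countable and zero-dimensional, every open cover
is refined by a partition into clopen sets.

A \emph{hub} is a space $Y$ with a point $y$ and a partition of $Y\setminus\{y\}$ into countably
many clopen sets, the \emph{spokes}, such that the complements of finite unions of spokes form
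a base at $y$. A decreasing clopen base $Y=U_0\supseteq U_1\supseteq\cdots$ at any point makes
$Y$ a hub with spokes $U_i\setminus U_{i+1}$. Splitting each spoke into finitely many clopen
parts gives a hub again.

\begin{LEM}\label{glue}
Let $Y,Y'$ be hubs. Suppose that each spoke of $Y$ embeds into a finite union of spokes of
$Y'$, and that these finite families of spokes are pairwise disjoint. Then $Y$ embeds into $Y'$.
\end{LEM}
\begin{proof}
Take the union of the embeddings and send $y$ to $y'$. A sequence eventually leaves every
spoke of $Y$ if and only if its image eventually leaves every spoke of $Y'$.
\end{proof}

The next facts are standard; $(b)$ goes back to Telg\'arsky \cite{Te}.

\begin{LEM}\label{ordinals}
Let $\alpha$ be a countable ordinal and $\lambda$ a nonzero countable limit ordinal.

$(a)$ If $Y^{(\alpha)}\ne\varnothing$, then $\omega^\alpha+1$ embeds into $Y$.

$(b)$ If $\rk Y\le\alpha$, then $Y$ embeds into $\omega^{2\cdot\alpha}+1$.

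$(c)$ If $\rk Y\le\lambda$, then $Y$ embeds into $\omega^\lambda$. If $\rk Y\ge\lambda$, then
$\omega^\lambda$ embeds into $Y$.
\end{LEM}
\begin{proof}
$(a)$ Use induction on $\alpha$. For $\alpha>0$ and $y\in Y^{(\alpha)}$, choose distinct points
$y_i\in Y^{(\alpha_i)}\setminus\{y\}$ converging to $y$, where $\alpha_i+1=\alpha$ or
$\alpha_i\nearrow\alpha$. Place copies of $\omega^{\alpha_i}+1$ in disjoint clopen
neighborhoods of the $y_i$ that shrink to $y$, and add $y$.

$(b)$ Again use induction. If $\alpha$ is a limit, $Y$ is a topological sum of spaces of smaller
rank, so it embeds into $\omega^\alpha$. If $\alpha=\beta+1$, then $Y$ is a sum of hubs whose
spokes have rank at most $\beta$. Each hub embeds into $\omega^{2\cdot\beta+1}+1$, so their sum
embeds into $\omega^{2\cdot\beta+2}+1$.

$(c)$ The first statement was just shown. If $\rk Y>\lambda$, the second follows from $(a)$. If
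$\rk Y=\lambda$, apply $(a)$ to infinitely many summands whose ranks are cofinal in $\lambda$.
\end{proof}

Forests grow upwards from their roots. The \emph{cone} of a vertex consists of that vertex and
everything above it. A \emph{scheme} is a finite forest $F$ whose nodes are declared
\emph{solid} or \emph{hollow}, such that every hollow node has exactly one child, and that
child is solid. A solid node is \emph{thick} if it has a hollow parent, and \emph{thin} otherwise.

The \emph{unfolding} of $F$ is the countable forest whose vertices have nodes of $F$ as their
\emph{kinds}, subject to two rules. There is one root for each root of $F$. A vertex of kind $s$
has infinitely many children of kind $t$ for each child $t$ of $s$, and no other children.

A basic neighborhood of a vertex is its cone with the cones of finitely many children removed.
This makes the unfolding a compact metrizable space in which every cone is a hub. Let $X_F$ be
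the subspace of solid vertices. For example, a path $P_k$ of $k+1$ solid nodes gives
$\omega^k+1$, and a hollow root with a single leaf gives the infinite discrete space.

A subset of the unfolding is \emph{full} if it contains all roots, is closed under taking parents,
and contains infinitely many children of every available kind of each of its vertices. A full set
is isomorphic to the unfolding, so its solid vertices form a copy of $X_F$.

An \emph{$n$-diagram over $F$} is a finite forest with the following additional data:
\begin{itemize}
\item kinds from $F$, such that there is exactly one root for each root of $F$, and the kind of
a child is a child of the kind of its parent;
\item $n$ \emph{marked} solid vertices, such that the cone of every non-root vertex contains a
marked vertex;
\item a linear order on the non-root vertices in which parents precede their children.
\end{itemize}
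Diagrams are counted up to isomorphism. They have boundedly many vertices, so their number
$t_n(F)$ is finite.

We use two known partition theorems besides Ramsey's. For nonempty finite sets
$b,c\subseteq\omega$ write $b<c$ if $\max b<\min c$.

\begin{THM}[Milliken \cite{Mi}, Taylor \cite{Ta}]\label{MT}
For every finite coloring of the $m$-tuples $c_1<\dots<c_m$ of nonempty finite subsets of
$\omega$, there are $b_0<b_1<\cdots$ such that all such tuples of finite unions of the $b_i$
have the same color.
\end{THM}

\begin{THM}[Baumgartner, Weiss; see \cite{Ba,Hi}]\label{BW}
$T(1,\omega^{\omega^\gamma})=1$ for every countable ordinal $\gamma$.
\end{THM}

\section{Compact ordinals in the rationals}\label{rationals}

Identify $\QQ$ with the set of nonempty finite subsets of $\omega$, regarded as a subspace of
$2^\omega$. Given a finite $A\subseteq\QQ$, list the sets $\{a\in A:i\in a\}$ for
$i\in\bigcup A$ in increasing order of $i$, and merge consecutive equal terms. The resulting
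sequence, up to renaming the elements of $A$, is the \emph{pattern} of $A$.

Let $D$ be an $n$-diagram over $P_k$, with vertices $w_0,\dots,w_m$ in order, the root first.
For $c_0<\dots<c_m$ put
$$
D(c_0,\dots,c_m)=\Big\{\textstyle\bigcup\{c_j: v\text{ is in the cone of }w_j\}
 : v\text{ is marked}\Big\}\in[\QQ]^n .
$$
Let $S_j$ be the set of marked vertices in the cone of $w_j$. The pattern of this set is obtained
from $(S_0,\dots,S_m)$ by merging, so it depends only on $D$.

We have $S_j=S_{j+1}$ exactly when $w_j$ is unmarked and $w_{j+1}$ is its only child. Call $D$
\emph{contracted} if this never happens. If it does happen, we can contract that edge and replace
$c_j,c_{j+1}$ by their union without changing $D(c_0,\dots,c_m)$. Let $p_n(k)$ be the number of
contracted $n$-diagrams over $P_k$.

\begin{THM}\label{inQ}
$T(n,\omega^k+1,\QQ)=p_n(k)$ for all $n,k\ge1$.
\end{THM}
\begin{proof}
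Let $\chi$ be a finite coloring of $[\QQ]^n$. Color every sufficiently long tuple
$c_0<c_1<\cdots$ by the list of values $\chi(D(c_0,\dots,c_m))$, where $D$ ranges over the
contracted diagrams. Take $b_0<b_1<\cdots$ from Theorem~\ref{MT}. Number the vertices of
$X_{P_k}$ by an injection $\ell$ into $\omega$ that increases along branches, and put
$$g(v)=\textstyle\bigcup\{b_{\ell(w)}: v\text{ is in the cone of }w\}.$$
The map $g$ is injective and continuous on a compact space, so it is an embedding. Every
$n$-element subset of its image has the form $D(c_0,\dots,c_m)$, with $D$ contracted and each
$c_j$ a finite union of the $b_i$. Its color therefore depends only on $D$. This gives the upper bound.

For the lower bound, note first that a contracted diagram is determined by its pattern. Indeed,
$w_{j'}$ is in the cone of $w_j$ if and only if $j\le j'$ and $S_j\supseteq S_{j'}$, and a marked
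vertex $v$ is the last $w_j$ with $v\in S_j$. Give these $p_n(k)$ patterns different colors, and
give all other patterns the first of these colors.

Let $g:X_{P_k}\to\QQ$ be any embedding. The images of the children of a vertex $v$ converge to
$g(v)$ and differ from it. Thus, for every $N$, almost every child $v'$ satisfies
$g(v')=g(v)\cup c$ with $c$ nonempty and $\min c>N$. Starting from the root, we can therefore
choose the vertices of any diagram $D$ one at a time so that the images of the marked vertices
form a set $D(c_0,\dots,c_m)$. Hence all $p_n(k)$ colors occur on the image of $g$.
\end{proof}

For $n=2$ a contracted diagram is either a marked root with one marked child, or an unmarked root
with two branches whose vertices alternate. So $p_2(k)=2k$, in agreement with Baumgartner's bound.
Since every space embeds into $\QQ$, no countable metrizable host gives $\omega^k+1$ a degree
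smaller than $p_n(k)$.

\begin{COR}\label{infty}
If $X$ does not have finite rank, then $T(n,X)=\infty$ for every $n\ge2$.
\end{COR}
\begin{proof}
Regard $X$ as a subspace of $\QQ$. By Lemma~\ref{ordinals}, every copy of $X$ contains a copy of
$\omega^k+1$, so $T(n,X)\ge p_n(k)$ for all $k$. For each $1\le a\le k$ there is a contracted
diagram with two alternating branches of length $a$, followed by $n-2$ marked children of the
root. Hence $p_n(k)\ge k$.
\end{proof}

\section{Countable spaces of finite rank}\label{finite}

Call $F$ a \emph{scheme for $X$} if $X\equiv X_F$.

\begin{LEM}\label{represent}
Every space of finite rank has a scheme.
\end{LEM}
\begin{proof}
An \emph{atom} is a scheme with a single root, which is solid. By induction on $k$ we find a finite
set $\calA_k$ of atoms such that every space of rank at most $k$ is $\equiv$ to a countable
topological sum of spaces $X_a$ with $a\in\calA_k$. This suffices: an atom occurring finitely often
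is repeated that many times, and an atom occurring infinitely often is placed on a hollow root.

Take $\calA_0=\varnothing$, and let $\rk X\le k+1$. The set $X^{(k)}$ is closed and discrete, so
$X$ is a sum of clopen pieces, each containing at most one of its points. Pieces without such a
point are covered by the induction hypothesis. Any other piece is a hub with spokes
$A_0,A_1,\dots$ of rank at most $k$. Write
$$A_i\equiv\sum_{a\in\calA_k}m_{i,a}\cdot X_a,\qquad m_{i,a}\le\omega .$$
Let $I$ be the set of atoms $a$ such that $m_{i,a}=\omega$ for infinitely many $i$. Let $J$ be the
set of atoms outside $I$ such that $m_{i,a}>0$ for infinitely many $i$. After splitting off finitely
many spokes, to which the induction hypothesis applies, we may assume that $m_{i,a}<\omega$ for
$a\in J$ and $m_{i,a}=0$ for $a\notin I\cup J$.

Form an atom $b$ from a new solid root. Attach each $a\in J$ to it directly, and each $a\in I$
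through a hollow node. The spokes of $X_b$ are infinitely many copies of $X_a$ for each $a\in J$,
and infinitely many copies of $\omega\times X_a$ for each $a\in I$. Each $A_i$ embeds into finitely
many of these, and each of these embeds into infinitely many $A_i$. By Lemma~\ref{glue}, the piece
is $\equiv X_b$. There are only finitely many possibilities for $(I,J)$, and we add the resulting
atoms to $\calA_k$ to get $\calA_{k+1}$.
\end{proof}

A \emph{labelling} of a full set is an injection from its non-root vertices to $\omega$ that
increases along branches. It assigns an $n$-diagram to every $n$-element set $A$ of solid vertices:
take $A$, its ancestors and all roots, mark the elements of $A$, and order the non-root vertices by
their labels.

\begin{LEM}\label{canon}
For every finite coloring $\chi$ of $[X_F]^n$ there is a full set with a labelling such that the
color of an $n$-element set of its solid vertices depends only on its diagram.
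\end{LEM}
\begin{proof}
Represent the vertices of the unfolding as tuples $(t;i_1<\dots<i_d)$, where $t$ is a node of $F$
with $d$ proper ancestors. The parent of such a vertex is obtained by passing to the parent of $t$
and deleting $i_d$.

Let $D$ be a diagram with $m$ non-root vertices, and let $J=\{j_1<\dots<j_m\}$. There is a unique
placement of $D$ in the unfolding in which its $r$-th non-root vertex has last entry $j_r$. Let
$D[J]$ be the resulting set of marked vertices. By Ramsey's theorem there is an infinite
$V\subseteq\omega$ such that, for each of the finitely many $D$, the value $\chi(D[J])$ is constant
for $J\in[V]^m$.

Choose a full set whose entries lie in $V$ and whose non-root vertices have distinct last entries.
To do so, partition $V$ into infinitely many infinite sets and reserve one for each pair consisting
of a vertex and a kind of its children. Label each vertex by its last entry. Every set with diagram
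$D$ is then $D[J]$ for some $J\in[V]^m$.
\end{proof}

Thus $T(n,X_F)\le t_n(F)$. Equality can fail when $F$ has superfluous nodes. Call $F$
\emph{reduced} if no scheme for $X_F$ has fewer solid nodes. Every space of finite rank has a
reduced scheme.

\begin{LEM}\label{delete}
Let $t$ be a solid node of $F$. Removing all vertices of kind $t$ from $X_F$ leaves a space
homeomorphic to $X_G$, for a scheme $G$ with one solid node fewer.
\end{LEM}
\begin{proof}
Let $c_1,\dots,c_r$ be the minimal solid nodes strictly above $t$. Delete $t$ and the hollow nodes
adjacent to it. Give each $c_j$ a new hollow parent, and attach that parent to the nearest solid
ancestor of $t$, or make it a root if there is no such ancestor. This is $G$.

Let $Z_j$ be the solid part of a cone of kind $c_j$. After the removal, the solid part of a cone of
kind $t$ becomes $\sum_{j\le r}\omega\times Z_j$. The same holds for a cone whose kind is the hollow
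parent of $t$. Splitting each affected spoke, or summand, into these $r$ parts gives $X_G$.
\end{proof}

\begin{LEM}\label{rigid}
If $F$ is reduced, then the image of every embedding $e:X_F\to X_F$ contains all solid vertices of
some full set.
\end{LEM}
\begin{proof}
We shrink a full set $U$ several times. The $1$-diagrams correspond to the solid nodes. So by
Lemma~\ref{canon} we may assume that, for solid $x\in U$, the kind of $e(x)$ is $\varphi(s)$, where
$s$ is the kind of $x$ and $\varphi$ is a map from solid nodes to solid nodes. If $\varphi$ omitted
a node, Lemma~\ref{delete} would give a scheme for $X_F$ with fewer solid nodes. Hence $\varphi$ is
a permutation.

Let $s<t$ be solid nodes. A vertex $x\in U$ of kind $s$ is a limit of vertices in $U$ of kind $t$.
Then $e(x)$ is a limit of vertices of kind $\varphi(t)\ne\varphi(s)$, so $\varphi(s)<\varphi(t)$.
An order-preserving permutation of a finite poset is an automorphism, so $\varphi$ is an automorphism
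of the poset of solid nodes.

By continuity, for each solid $x\in U$ we can discard the cones of finitely many children so that
the solid vertices of $U$ above $x$ are mapped into the cone of $e(x)$. Consequently, if $x$ is the
nearest solid ancestor of $y$ in $U$, then $e(x)$ is the nearest solid ancestor of $e(y)$.

Let $h\in U$ be hollow. Let $Y_h$ be its set of children in $U$, and let $t$ be their kind. The set
$Y_h$ has no accumulation point in $X_F$, so $e(Y_h)$ has none in the image of $e$.
\begin{itemize}
\item If $h$ is a root, then $\varphi(t)$ has no solid ancestor and is the kind of infinitely many
vertices. So $\varphi(t)$ is thick, and all elements of $e(Y_h)$ are children of one hollow root.
\item If $h$ has parent $x$, then $e(Y_h)$ does not accumulate at $e(x)$. It therefore lies in the
cones of finitely many children of $e(x)$. Since it is infinite, $\varphi(t)$ is again thick.
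\end{itemize}
In both cases we can shrink $Y_h$ to an infinite set whose images have a common hollow parent. Call
this parent $e(h)$.

We have shown that $\varphi$ sends thick nodes to thick nodes. Being a permutation, it also sends
thin nodes to thin nodes, so it extends to an automorphism of $F$. The extended map $e$ on $U$
preserves roots and parents, and changes kinds according to $\varphi$.

It remains to check that $e(U)$ is full. Fix $v\in U$ and a kind $t$ of its children. If $t$ is solid,
the children of this kind have infinitely many images because $e$ is injective on $X_F$. If $t$ is
hollow, then $v$ is solid. Choose $y_h\in Y_h$ for each child $h\in U$ of $v$ of kind $t$. These points
converge to $v$, so their images converge to $e(v)$. They cannot lie in the cones of finitely many
children of $e(v)$, so there are infinitely many different vertices $e(h)$. Thus $e(U)$ is full, and
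its solid vertices belong to the image of the original embedding.
\end{proof}

\begin{THM}\label{exact}
If $F$ is a reduced scheme for $X$, then $T(n,X)=t_n(F)$ for all $n\ge1$.
\end{THM}
\begin{proof}
The upper bound is Lemma~\ref{canon}. For the lower bound, fix a labelling of the whole unfolding and
color each element of $[X_F]^n$ by its diagram. Every full set realizes every diagram: choose the
vertices in the prescribed order, each time taking a child of the required kind whose label exceeds
all those used so far. By Lemma~\ref{rigid}, every copy of $X_F$ receives all $t_n(F)$ colors.
\end{proof}

The numbers $t_n(F)$ can be read off a recursion. Put $\varepsilon_t=1$ for solid $t$ and
$\varepsilon_t=0$ for hollow $t$. Starting at the leaves, define formal power series
$$
G_t(z,u)=(1+\varepsilon_tu)\prod_{c\text{ a child of }t}
\exp\Big(\int_0^z\big(G_c(y,u)-1\big)\,dy\Big).
$$
Let $\Lambda$ be the linear functional on polynomials in $z$ given by $\Lambda(z^m)=m!$.

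\begin{COR}
If $F$ is a reduced scheme for $X$, then
$$T(n,X)=\Lambda\Big([u^n]\prod_{t\text{ a root of }F}G_t(z,u)\Big).$$
\end{COR}
\begin{proof}
We claim that the coefficient of $u^nz^m/m!$ in $G_t$ counts the ordered configurations in the cone
of a fixed vertex of kind $t$ that have $n$ marks and $m$ further vertices, each further vertex having
a mark in its cone. The first factor records whether the fixed vertex is marked. Subtracting $1$ from
$G_c$ excludes a child whose cone has no mark. Integration adds that child as the first vertex of its
cone. The exponential forms a set of such cones and interleaves their orders. The claim follows by
induction, and the product over the roots interleaves the components.
\end{proof}

For example, $P_k$ is reduced, because a scheme for a space of rank $k+1$ has a branch with $k+1$ solid
nodes. Counting comparable and incomparable pairs separately gives
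$$
T(2,\omega^k+1)=\binom{k+1}2+\frac12\sum_{j=1}^k\sum_{a,b=1}^j\binom{a+b}a
=\sum_{j=1}^k\left(\binom{2j+1}j-1\right).
$$
This sequence begins $2,11,45,170$. The spectrum of $\omega^2+1$ begins $3,11,71$. The metric fan,
whose scheme is the path solid--hollow--solid, is not locally compact; its spectrum begins $2,5$.

\section{Countable spaces of infinite rank}\label{infinite}

By Corollary~\ref{infty}, only $T(1,X)$ remains to be found. If $X$ is not scattered, then
$X\equiv\QQ$. In any finite partition of $\QQ$ some class is dense in an interval, so $T(1,X)=1$.

For the rest of the section fix a countable limit ordinal
$$\lambda=\omega^{\gamma_1}+\dots+\omega^{\gamma_s},\qquad\gamma_1\ge\dots\ge\gamma_s\ge1,$$
and a sequence $\lambda_i\nearrow\lambda$.

\begin{LEM}\label{scolors}
If $\rk Y\ge\lambda$, then in every finite coloring of $Y$ there are at most $s$ colors whose union
has rank at least $\lambda$.
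\end{LEM}
\begin{proof}
For $s=1$ use Lemma~\ref{ordinals}$(c)$ and Theorem~\ref{BW}. For $s>1$ write
$\lambda=\lambda'+\omega^{\gamma_s}$. Every neighborhood of a point $y\in Y^{(\lambda')}$ has rank at
least $\lambda'$. Apply the induction hypothesis along a decreasing base at $y$. This gives a set $S_y$
of at most $s-1$ colors whose union has rank at least $\lambda'$ inside every neighborhood of $y$.

The space $Y^{(\lambda')}$ has rank at least $\omega^{\gamma_s}$. By the case $s=1$, it has a subspace
$Z$ of rank at least $\omega^{\gamma_s}$ on which both $S_y$ and the color of $y$ are constant. Let $Y'$
be the union of the at most $s$ colors involved. Every point of $Z$ lies in $Y'$ and in the closure of
$(Y')^{(\beta)}$ for every $\beta<\lambda'$. Hence $Z\subseteq(Y')^{(\lambda')}$, and $\rk Y'\ge\lambda$.
\end{proof}

A \emph{$\lambda$-scheme} is a nonempty scheme $F$ in which no root is a leaf. Its space $X_F^\lambda$ is
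obtained from $X_F$ as follows. For each vertex $v$ and each leaf kind $d$ among its children, enumerate
the children of $v$ of kind $d$, and replace the $i$-th by a clopen copy of $\omega^{\lambda_i}+1$. Let
$W(v,d)$ be the union of these copies; it is homeomorphic to $\omega^\lambda$. We call $F$ a
$\lambda$-scheme \emph{for $X$} if $X\equiv X_F^\lambda$. The \emph{weight} of $F$ is
$$
(\text{number of solid nodes that are not leaves})+s\cdot(\text{number of leaves}).
$$

\begin{LEM}\label{absorb}
Let $F$ be a $\lambda$-scheme and $\beta<\lambda$. Enlarge $X_F^\lambda$ by adding countably many spokes
of rank at most $\beta$ at solid non-leaf vertices, and a summand of rank at most $\beta$. The resulting
space embeds into $X_F^\lambda$.
\end{LEM}
\begin{proof}
Choose a full set that omits infinitely many children of every available kind at each of its vertices.
An infinite subsequence of $(\lambda_i)$ is still cofinal, so $X_F^\lambda$ embeds into the part indexed
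by this full set, with non-leaf vertices going to vertices of the same kind. By Lemma~\ref{ordinals},
infinitely many omitted cones at each non-leaf vertex contain every space of rank at most $\beta$. Put
each added spoke in its own omitted cone at the corresponding vertex, and put the added summand in a
further omitted cone at a root. Apply Lemma~\ref{glue} from the leaves downwards.
\end{proof}

\begin{LEM}
Every space of rank $\lambda+m$, where $m<\omega$, has a $\lambda$-scheme.
\end{LEM}
\begin{proof}
We follow the proof of Lemma~\ref{represent}, with atoms that are $\lambda$-schemes. The inductive
statement is that every space of rank at most $\lambda+k$ is $\equiv$ to the sum of countably many spaces
$X_a^\lambda$, $a\in\calA_k$, and a remainder of rank at most $\lambda$. It is trivial for $k=0$.

In the inductive step, the spoke $A_i$ of a hub centered at a point of rank $\lambda+k$ now also has a
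remainder $R_i$. Attach the atoms in $I\cup J$ to the new root as before, and treat the remainders as follows.
\begin{itemize}
\item If infinitely many $R_i$ have rank $\lambda$, attach a hollow node with a leaf. The corresponding
spokes are copies of $\omega^\lambda$.
\item Otherwise, split off the finitely many spokes with $\rk R_i=\lambda$. If the ranks of the other
$R_i$ are cofinal in $\lambda$, attach a leaf directly to the root.
\item If those ranks are bounded below $\lambda$, attach nothing more. In this case $I\cup J\ne\varnothing$,
since the center has rank at least $\lambda$. Each $R_i$ embeds into a spoke belonging to an atom in $I\cup J$.
\end{itemize}
In each case Lemmas~\ref{glue} and~\ref{ordinals} give embeddings in both directions. There are finitely
many new atoms, and a countable sum of remainders is again a remainder.

Finally, assemble the atoms into a scheme as in Lemma~\ref{represent}. If the final remainder has rank
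$\lambda$, represent it by a hollow root with a leaf. If its rank is smaller, then some atom occurs, and
Lemma~\ref{absorb} absorbs the remainder.
\end{proof}

\begin{THM}
If $\rk X=\lambda+m$ with $m<\omega$, then $T(1,X)$ is the least weight of a $\lambda$-scheme for $X$.
\end{THM}
\begin{proof}
Let $F$ have the least weight, and assume that $X=X_F^\lambda$.

Take a finite coloring of $X$. By Lemma~\ref{scolors}, for each pair $(v,d)$ there is a set $S(v,d)$ of at
most $s$ colors whose union has rank $\lambda$ in $W(v,d)$. This union contains copies of all the spaces
$\omega^{\lambda_i}+1$, lying in pairwise different spokes at $v$.

Apply Lemma~\ref{canon} with $n=1$ to the forest of non-leaf nodes, treating all of them as solid. We obtain
a full set on which the sets $S(v,d)$, and the color of $v$ when $v$ is solid, depend only on the kind of $v$.
Its solid vertices, together with the copies just chosen, form a copy of $X$. The number of colors on this
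copy is at most the weight of $F$.

For the lower bound, split $\lambda$ into consecutive intervals $I_1,\dots,I_s$ of order types
$\omega^{\gamma_1},\dots,\omega^{\gamma_s}$. Color each solid non-leaf vertex by its kind. Color a point of
$W(v,d)$ by $(d,j)$ if its rank lies in $I_j$. The number of colors is the weight of $F$. Suppose that a copy
of $X$ omits one of them.

\medskip
Case 1: the omitted color is a solid non-leaf node $t$. Form $G$ as in Lemma~\ref{delete}. It is a
$\lambda$-scheme with the same leaves and smaller weight. The proof of that lemma, together with
$\omega\times\omega^\lambda\equiv\omega^\lambda$, shows that $X_G^\lambda$ is $\equiv$ to the complement of
the omitted color. Hence $X\equiv X_G^\lambda$, a contradiction.

\medskip
Case 2: the omitted color is $(d,j)$. Let $\mu<\lambda$ be the order type of $\lambda\setminus I_j$. If the
points of a subspace have their ambient ranks in a set of order type $\mu$, then the subspace has rank at most
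$\mu$; this follows by induction on the ambient rank. So, once the omitted color is removed, every $W(v,d)$ has
rank at most $\mu$.

Let $G$ be obtained from $F$ by deleting all nodes whose cone contains no leaf other than $d$. With the omitted
color removed, the cones of the deleted kinds have rank at most $\mu+|F|<\lambda$. Since $\rk X\ge\lambda$, the
forest $G$ is nonempty, and it is a $\lambda$-scheme of smaller weight. The deleted cones are either additional
spokes at solid non-leaf vertices of $X_G^\lambda$, or form an additional summand. By Lemma~\ref{absorb}, $X$
embeds into $X_G^\lambda$, which is a subspace of $X$. This is again a contradiction.
\end{proof}

For instance, $T(1,\omega^\lambda)=s$ and $T(1,\omega^\lambda+1)=s+1$. This completes the proof of
Theorem~\ref{main}.

\section{Analytic spaces}\label{analytic}

We now allow uncountable spaces. The following characterization applies in particular to all Polish spaces.

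\begin{THM}
Let $X$ be an analytic subspace of a Polish space, and let $n\ge2$.

$(a)$ $T_B(n,X)$ is finite if and only if $X$ is countable of finite rank, or uncountable and zero-dimensional.
In the first case it is given by Theorem~\ref{exact}, and in the second it equals $(n-1)!$.

$(b)$ $T(n,X)$ is finite if and only if $X$ is countable of finite rank.
\end{THM}
\begin{proof}
On a countable space every coloring is Borel, so Theorem~\ref{main} applies. Assume that $X$ is uncountable.
It then contains a copy of $2^\omega$.

$(a)$ If $X$ is zero-dimensional, then $X\equiv2^\omega$ and Theorem~\ref{blass} applies. Otherwise fix a
compatible metric and $k\ge2$, and color $A\in[X]^n$ by $\lfloor\log_2\operatorname{diam}A\rfloor$ modulo $k$.
This coloring is Borel.

A copy $Y$ of $X$ is not zero-dimensional. So it has a point $y$ such that every sufficiently small sphere about
$y$ meets $Y$; otherwise the clopen balls would form a base. For large $j$, take $y$, a point of $Y$ at distance
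$\frac32\cdot2^{-j}$ from $y$, and $n-2$ further points of $Y$ within $2^{-j-2}$ of $y$. This set has diameter in
$[2^{-j},2^{-j+1})$. Hence all $k$ colors occur on $Y$, and $T_B(n,X)=\infty$.

$(b)$ Galvin and Shelah \cite{GS} proved that there is a coloring $c:[2^{\aleph_0}]^2\to\omega$ that takes every
value on every set of size $2^{\aleph_0}$. Well-order $X$ in type $2^{\aleph_0}$, and color an $n$-element set by
the value of $c$ on its first two elements, modulo $k$. Every copy of $X$ receives all $k$ colors.
\end{proof}

\paragraph{Open problem.}
Theorem~\ref{inQ} shows that passing to the host $\QQ$ can lower a degree substantially: for pairs in
$\omega^k+1$, exponential growth in $k$ becomes linear growth. Every space $X$ of finite rank embeds into some
$\omega^k+1$, so $T(n,X,\QQ)$ is finite. We do not know its exact value for a general non-compact $X$.

\end{document}
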